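\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Closed range composition operators on the Schwartz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the symbols of polynomial growth, and the injective symbols of arbitrary growth, whose composition operator on the Schwartz space has closed range. The condition is expressed in terms of the factorizations of the symbol through diffeomorphisms of the line. For symbols of finite type, polynomial diffeomorphisms of bounded degree suffice. The same method characterizes all the composition operators with closed range on the space of smooth functions of one variable.
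\end{abstract}

\section{Introduction}

The question whether a composition operator $C_\ph:f\mapsto f\circ\ph$ has closed range in a space of smooth functions is classical for real analytic $\ph$; see \cite{glaeser,bm}. For symbols that are merely smooth, Kenessey and Wengenroth \cite{kw} settled the case of injective curves. Przestacki \cite{p1,p2,p3} gave sufficient conditions for non-injective symbols, which ask for suitable non-flat points in the fibres. For $\ph:\R\to\R$ he proved their necessity under additional hypotheses.

The corresponding problem for the Schwartz space $\Sc(\R)$ was studied by Galbis and Jord\'a \cite{gj}. They proved that $C_\ph$ has closed range if $\ph$ is a multiplier and the multiplication operator $M_{\ph'}$ has closed range, a property characterized in \cite{bfj}. They also gave variants on half-lines, and a converse for surjective symbols with no critical points outside a compact set \cite[Proposition 4.4, Theorems 4.6, 4.7, 4.9, 4.10]{gj}. Later work, such as \cite{fgj,dn,ajk}, concerns continuity, dynamics and spectra. We know of no earlier characterization of the closed range property on $\Sc(\R)$, even for increasing multipliers.

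In this paper we give such a characterization. Write $\ph=Q\circ\psi$, where $Q$ is an increasing diffeomorphism of $\R$. Our condition (F) says that $Q'$ can be small only if some derivative of $\psi$, of bounded order, is large nearby. The main result, Theorem \ref{main}, states that a symbol of polynomial growth gives an operator with closed range if and only if it satisfies (F). In particular, one estimate for $f'$ in terms of $f\circ\ph$ implies the estimates for all the derivatives of $f$. For an arbitrary symbol one has to add a decay estimate (D) of order zero. We make (D) explicit for all injective symbols and for the symbols with property $(\ast)$ of \cite{gj}, but not for every symbol. On $C^\infty(\R)$ decay plays no role, and the characterization holds without restrictions (Theorem \ref{smooth}).

For symbols of finite type $m$, only polynomials $Q$ of degree at most $m$ have to be tested (Theorem \ref{finite}). For injective symbols of type at most $8$, the criterion becomes a single inequality involving $\ph$, $\ph'$ and the distance to the critical points. From type $9$ on it is algebraic in nature. We exhibit two increasing multipliers with comparable derivatives such that only one of the two operators has closed range. Thus the condition on $M_{\ph'}$ is not necessary, and no condition that depends only on the order of magnitude of $\ph'$ can replace it.

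We write $\br{x}=2+|x|$ and
$$\|u\|_{n,A}=\max_{0\le j\le n}\sup_A|u^{(j)}|,\qquad \pi_n(u)=\max_{0\le j\le n}\sup_{x\in\R}\br{x}^n|u^{(j)}(x)|,$$
$$Y=\ph(\R),\qquad X(y,r)=\{x:|\ph(x)-y|\le r\}.$$
By \cite[Theorem 2.3]{gj}, $\ph$ is a \emph{symbol}, that is, $C_\ph$ acts on $\Sc(\R)$, if and only if there are constants $c_j$ with
\begin{equation}\label{symbol}
\br{x}+|\ph^{(j)}(x)|\le\br{\ph(x)}^{c_j}\qquad(x\in\R,\ j\in\N_0).
\end{equation}
We use four elementary facts about a smooth function $u$ on a compact interval $I$ of length $|I|$.
\begin{itemize}
\item[(I1)] $\|u^{(j)}\|_{0,I}\le C_n|I|^{-j}\big(\|u\|_{0,I}+|I|^n\int_I|u^{(n+1)}|\big)$ for $j\le n$.
\item[(I2)] If $d\ge1$ and $|u^{(d)}|\ge a$ on $I$, then $I\cap u^{-1}(J)$ has measure at most $C_d(|J|/a)^{1/d}$ for every interval $J$. This is the van der Corput sublevel estimate.
\item[(I3)] Let $I=[x-\sigma/4,x+\sigma/4]$ and $i\in\{0,1\}$, and let $A=\max_{i\le j\le N}|u^{(j)}(x)|\sigma^j$ be attained at $j=d$. If $\sigma^{N+1}|u^{(N+1)}|\le A$ on $I$, then Taylor's formula gives $|u^{(d)}|\ge A\sigma^{-d}/2$ on $I$.
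\item[(I4)] $\|u\|_{n,I}\le\|(\cdot-t_0)u\|_{n+1,I}$ for $t_0\in I$.
\end{itemize}

\section{Necessary conditions}

Throughout this section $\ph$ is a symbol. We first split the closed range property into local estimates and decay.

\begin{definition}
We consider the following conditions.
\begin{itemize}
\item[(F)] There is $p\in\N$ such that, for every increasing diffeomorphism $Q$ of $\R$ with $y=Q(0)\in Y$ and every $0<r\le1$,
$$Q'(0)\,\|Q^{-1}\circ\ph\|_{p,X(y,r)}\ge (r/\br{y})^p.$$
\item[(E$_n$)] There is $M$ with $|f^{(n)}(y)|\le\br{y}^M\|f\circ\ph\|_{M,X(y,1)}$ for all $f\in C^\infty(\R)$ and $y\in Y$.
\item[(D)] For every $n$ there is $M$ with $\br{y}^n|f(y)|\le\pi_M(f\circ\ph)$ for all $f\in\Sc(\R)$ and $y\in Y$.
\item[(G)] There is $c$ such that every $y\in Y$ has a preimage $x$ with $\br{y}\le\br{x}^c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{reduction}
$C_\ph$ has closed range in $\Sc(\R)$ if and only if {\rm(D)} and all the {\rm(E$_n$)} hold. Moreover, {\rm(E$_1$)} implies {\rm(F)}.
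\end{lemma}

\begin{proof}
The set $Y$ is $\R$ or a closed half-line. By Borel's theorem, $\Sc(\R)/\ker C_\ph$ is the space of rapidly decreasing smooth functions on $Y$. By the open mapping theorem, the range is closed if and only if for every $n$ there is $M$ with
\begin{equation}\label{open}
\br{y}^n|f^{(j)}(y)|\le\pi_M(f\circ\ph)\qquad(f\in\Sc(\R),\ y\in Y,\ j\le n).
\end{equation}
This contains (D). Let $\chi\in\mathcal D(-1,1)$ equal $1$ near $0$. Applying \eqref{open} to $f\chi(\cdot-y)$ and using \eqref{symbol}, we get (E$_n$).

Conversely, apply (I1) on an interval $I\subset Y$ of length $\br{y}^{-N}$ containing $y$. For $j\le n$ it gives
$$|f^{(j)}(y)|\le C\big(\br{y}^{Nn}\|f\|_{0,I}+\br{y}^{-N}\|f^{(n+1)}\|_{0,I}\big).$$
For large $N$, (E$_{n+1}$) and (D) now give \eqref{open}. Finally, (F) follows by applying (E$_1$) to $Q^{-1}\cdot\chi((\cdot-y)/r)$.
\end{proof}

Let $\delta(x)$ be the minimum of $1$ and the distance from $x$ to the zeros of $\ph'$. Property $(\ast)$ of \cite{gj} means that $|\ph^{(j)}(x)|\le\br{x}^{c_j}\br{\ph(x)}$ for suitable constants $c_j$.

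\begin{proposition}\label{decay}
\begin{itemize}
\item[(a)] Polynomial growth implies {\rm(G)}, and {\rm(G)} implies {\rm(D)}.
\item[(b)] If $\ph$ has property $(\ast)$, then {\rm(D)} implies {\rm(G)}.
\item[(c)] If $\ph$ is injective, then {\rm(D)} holds if and only if there is $p$ with
\begin{equation}\label{inj}
\br{\ph(x)}\le(\br{x}/\delta(x))^p\quad\text{whenever }\ph'(x)\ne0.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is immediate. For (b), let $y\in Y$ with $|y|$ large. Apply (D) to $\chi(\cdot/y)$, where $\chi\in\mathcal D(\frac12,1)$ and $\chi(\frac34)=1$. By $(\ast)$ there is $x$ with $\frac12\le\ph(x)/y\le1$ and $|y|\le C\br{x}^M$. Since $|\ph|\to\infty$, the value $y$ is attained on the half-line that starts at $x$ and points away from $0$.

For (c), take $\chi\in\mathcal D(-\frac12,\frac12)$ with $\chi(0)=\chi'(0)=1$. If $\delta(x)>0$, there is a test function $f$ with
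\begin{equation}\label{bump}
f\circ\ph=\chi\big((\cdot-x)/\delta(x)\big),
\end{equation}
and (D) gives \eqref{inj}.

Conversely, assume \eqref{inj}. Let $g=f\circ\ph$ with $f\in\Sc(\R)$, let $|x|$ be large, and put $\tau=2\br{x}\br{\ph(x)}^{-1/p}$. Then $\delta\le\tau$ on the unit interval that starts at $x$ and points away from $0$. If $4N\tau\le1$, then $g'$ has $N$ distinct zeros within distance $3N\tau$ of $x$. Hence $|g'(x)|\le C_N\tau^N\|g\|_{N+1,[x-1,x+1]}$. This is trivially true if $4N\tau>1$. Therefore
$$|g'(x)|\le C_N\br{x}^{-2}\br{\ph(x)}^{-N/p}\pi_{N+2}(g),$$
and (D) follows by integrating from $\pm\infty$.
\end{proof}

\section{Power series over Robinson's field}

To prove that (F) is sufficient, we shall turn a sequence of counterexamples into power series over a valued field. This section contains the algebra that we need.

Fix a free ultrafilter on $\N$. In Sections 3--5, numbers, intervals and functions may depend on an index $k\in\N$, which is omitted. A statement about them means that it holds for all $k$ in a set of the ultrafilter. \emph{Constants}, including orders of derivatives, do not depend on $k$. Note that an inequality which holds for every $k$-dependent point of a set holds on the whole set at once. Suprema over compact sets are attained at $k$-dependent points.

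Let $0<\rho<1$ tend to $0$. A number $z$ is \emph{moderate} if $|z|\le\rho^{-c}$ for some constant $c$, and \emph{negligible} if $|z|\le\rho^c$ for every constant $c$. The moderate numbers modulo the negligible ones form Robinson's field $K$. It is real closed, and it is complete for the valuation $v(z)=\lim\log|z|/\log\rho$; see \cite{lr} and \cite[Section 7]{tv}. We use the same letter for a number and its class, and put
$$\Oo=\{v\ge0\},\qquad\m=\{v>0\},\qquad\m_+=\{z\in\m:z>0\},\qquad\B=\Oo[[t]].$$
Nonzero real constants are units of $\Oo$, and $\Oo/\m$ is an ordered field. Since $v$ is real valued, $\Oo$ is completely integrally closed, and hence so is $\B$ \cite[Ch.~V, \S1.4]{bourbaki}.

Series in $\B$ can be evaluated and re-expanded at the points of $\m$. They map convex subsets of $\m$ onto convex sets. Indeed, representatives of the coefficients can be chosen bounded by $1/\rho$ for all $k$, and they define continuous functions on $(-1,1)$ which represent the series on $\m$.

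For $U\in\B$, let $w(U)$ be the order of the reduction of $U$ modulo $\m$. A nonconstant polynomial is \emph{distinguished} if its leading coefficient is $\pm1$ and its other coefficients lie in $\m$. A pair $(Q,H)$, with $Q$ distinguished and $H\in\B$, is \emph{primitive} if
\begin{equation}\label{primitive}
t\,\Delta(Q)=P(Q,H)\quad\text{for some }0\ne\Delta\in\Oo[[y]],\ P\in\Oo[[y]][Z].
\end{equation}
This property is preserved when $t$ or $Q$ is translated by an element of $\m$, or changes sign.

The next lemma is a version of L\"uroth's theorem for discs. Its ingredients are classical: Weierstrass division, the use of a norm as a coordinate on a quotient (compare \cite{lubin}), and Levinson's polynomial normal form \cite{levinson}. We include the proof because $\Oo$ is not noetherian.

\begin{lemma}\label{luroth}
Let $U,G\in\B$ with $1\le w(U)<\infty$. There are a primitive pair $(Q,H)$ and $0\ne S\in t\B$ such that $U=Q(S)$ and $G=H(S)$. In particular $\deg Q\le w(U)$.
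\end{lemma}

\begin{proof}
We may assume $U(0)=0$. Put $d=w(U)$ and $A=\Oo[[U]]$. Choose $0\ne\varpi\in\m$ dividing the coefficients of $U$ of index less than $d$. The map $(a_i)\mapsto\sum_{i<d}a_i(U)t^i$ from $\Oo[[y]]^d$ to $\B$ is bijective modulo $\varpi$, where $U$ is $t^d$ times a unit. Both modules are torsion free and $\varpi$-adically complete, so the map is bijective. Thus $1,\dots,t^{d-1}$ is a basis of $\B$ over $A$.

Let $E_0\subset E_2$ be the fraction fields of $A$ and $\B$, and put $E_1=E_0(G)$ and $e=[E_2:E_1]$. The norm $S_0=N_{E_2/E_1}(t)$ is integral over $A$, so it lies in $\B$. For $Z\in\B$, the norm $N_{E_2/E_0}(Z)$ is the determinant of multiplication by $Z$ on $\B$. Its reduction modulo $\m$ has order $w(Z)$ as a series in $U$, because both numbers equal the dimension of the cokernel of the reduced multiplication map. Since $N_{E_2/E_0}(S_0)=N_{E_2/E_0}(t)^e$, we get $w(S_0)=e$. Put $S=S_0-S_0(0)$.

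Consider an $A$-linear form $\B\to A$ which vanishes on $E_1\cap\B$. It vanishes on $\Oo[S]$. As $t^d\in(\varpi,U)\B$, it maps $\Oo[[S]]$ into $\bigcap_n(\varpi,U)^n=0$. It follows that $\Oo[[S]]\subset E_1$. By the first paragraph, $1,\dots,t^{e-1}$ is a basis of $\B$ over $\Oo[[S]]$. Hence $E_1$ is the fraction field of $\Oo[[S]]$, and $E_1\cap\B=\Oo[[S]]$. So $U=Q(S)$ and $G=H(S)$ with $Q,H\in\B$, and $S\in E_0[G]$ gives \eqref{primitive}.

It remains to make $Q$ a polynomial. Let $q=w(Q)$. Taking a $q$-th root of a unit, we find $0\ne\varpi\in\m$ and $\sigma_1\in t\B$ with $w(\sigma_1)=1$ and $Q\equiv\pm\sigma_1^q$ modulo $\varpi$. Suppose that $Q=P_n(\sigma_n)+\varpi^nZ$, where $P_n\equiv\pm t^q$ and $\sigma_n\equiv\sigma_1$ modulo $\varpi$. Write $Z=r(\sigma_1)\pm q\sigma_1^{q-1}V$ with $\deg r\le q-2$ and $V\in\B$. Then $P_{n+1}=P_n+\varpi^nr$ and $\sigma_{n+1}=\sigma_n+\varpi^nV$ satisfy the same relation with $n+1$. Starting from $P_1=\pm t^q$, we obtain in the limit $Q=P_\infty(\sigma)$, with $P_\infty$ distinguished and $w(\sigma)=1$. We replace $S$ by $\sigma(S)-\sigma(0)$, which generates the same power series ring.
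\end{proof}

Let $\Sigma\subset\m$ and let $(F_y)_{y\in\Sigma}$ be a family in $K[[t]]$. An \emph{arc} for this family is a triple $(\Phi,\Gamma,\Omega)$, where $\Phi,\Gamma\in\B$ and $\Omega\subset\m$ is nonempty and convex, such that $\Phi(\Omega)\subset\Sigma$ and
$$\Gamma(s+t)=F_{\Phi(s)}\big(\Phi(s+t)-\Phi(s)\big)\quad\text{in }K[[t]]\text{ for all }s\in\Omega.$$
Its \emph{image} is $\Phi(\Omega)$. We call $\Sigma$ \emph{chained} if any two of its points are linked by finitely many images of arcs, each of which meets the next.

\begin{proposition}\label{universal}
Assume that $\Sigma$ is chained and that some arc has $w(\Phi)\le m$. Then there is an arc $(Q,H,\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] $(Q,H)$ is primitive, $\deg Q\le m$, $Q'>0$ on $\Omega$, and $Q(\Omega)=\Sigma$.
\item[(ii)] For every arc $(\Phi,\Gamma,\Omega_1)$ there is $\Psi\in\B$ with $\Phi=Q(\Psi)$ and $\Psi(\Omega_1)\subset\Omega$.
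\end{itemize}
If $\Sigma$ is $\m$, $\m_+$ or $\m_+\cup\{0\}$, we can take $\Omega=\Sigma$, $Q$ monic and $Q(0)=0$.
\end{proposition}

\begin{proof}
Substitution of a nonzero series without constant term is injective on $K[[t]]$. So Lemma \ref{luroth}, applied to the given arc re-expanded at one of its points, yields a primitive pair for which $(Q,H,\{0\})$ is an arc. Let $\Omega\ni0$ be the largest convex set for which $(Q,H,\Omega)$ is an arc.

Let $s\in\Omega$, and translate so that $s=0=Q(0)$. Then $H=F_0(Q)$, and \eqref{primitive} shows that $t$ is a Laurent series in $Q$. Hence $Q'(s)\ne0$. After changing the sign of $t$ if necessary, $Q'>0$ on $\Omega$.

Next let $(\Phi,\Gamma,\Omega_1)$ be an arc whose image meets $Q(\Omega)$. After translations, $0\in\Omega\cap\Omega_1$ and $\Phi(0)=Q(0)=0$. If $\Phi=0$, take $\Psi=0$. Otherwise let $\Psi\in tK[[t]]$ be the formal solution of $Q(\Psi)=\Phi$. Then $H(\Psi)=F_0(\Phi)=\Gamma$, so $\Psi=P(\Phi,\Gamma)/\Delta(\Phi)$ belongs to the fraction field of $\B$. It is integral over $\B$ because $Q(\Psi)=\Phi$. Thus $\Psi\in\B$. By injectivity of substitution, $(Q,H,\Psi(\Omega_1))$ is an arc, and so $\Psi(\Omega_1)\subset\Omega$. Since $\Sigma$ is chained, (i) and (ii) follow.

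In the three special cases $Q(\Omega)$ has no upper bound in $\m$. Hence neither has $\Omega$, and $Q$ is monic. If $\Sigma=\m$, there is no lower bound either, so $\Omega=\m$. If $\Sigma=\m_+\cup\{0\}$, then $\Omega$ has a least element, which is a zero of $Q$. If $\Sigma=\m_+$, let $s_0\in\m$ be the largest root in $K$ of the polynomial $QQ'$, which has odd degree. Then $\Omega\subset(s_0,\infty)$, where $Q$ is positive and increasing. So $Q(\Omega)=\m_+$ forces $Q(s_0)=0$ and $\Omega=s_0+\m_+$. In each case a translation finishes the proof.
\end{proof}

Such a polynomial $Q$ will always be represented by a monic real polynomial of the same degree, in which the vanishing coefficients are exactly zero.

\section{Estimates along non-flat branches}

We now fix the setting of this section and the next. Let $\ph$ be smooth and nonconstant, with $Y$ closed. Either $\ph$ is proper and $L=\R$, or $L$ is a compact interval. \emph{All points $x$ and all preimages under $\ph$ are taken in $L'=L+[-1,1]$.} Let $y_0\in Y$, $f\in C^\infty(\R)$ and $W\to\infty$ depend on $k$, and put $g=f\circ\ph$. A number is \emph{tame} if its modulus is at most a constant power of $W$. We assume that
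\begin{equation}\label{tame}
\|\ph\|_{n,X(y_0,1)}\text{ and }\|g\|_{n,X(y_0,1)}\text{ are tame for every }n.
\end{equation}
Our aim is to show that all the $f^{(n)}(y_0)$ are tame, provided that there is a constant $p\in\N$ with
\begin{equation}\label{FW}
Q'(0)\,\|Q^{-1}\circ\ph\|_{p,L\cap X(y,r)}\ge(r/W)^p
\end{equation}
for $0<r\le1$ and all increasing diffeomorphisms $Q$ such that $y=Q(0)\in Y$ and $|y-y_0|\le1$. Both hypotheses persist if we increase $W$, or translate or reflect the $y$-axis. We shall place the origin of that axis at various points of $Y\cap[y_0-\frac12,y_0+\frac12]$.

A \emph{scale} is a number $\rho>0$ such that $1/\rho$ is not tame. Each scale has its own field $K$, and tame numbers lie in $\Oo$. If the derivatives of $u$ at $x$ are moderate, $T_xu\in K[[t]]$ denotes the Taylor series of $u$ at $x$. If the derivatives of $f$ are moderate at all representatives of $y\in K$, then $T_yf$ does not depend on the representative. If this applies to $y=\ph(x)\in\m$, the chain rule shows that $(T_x\ph,T_xg,\{0\})$ is an arc for the family $(T_yf)$.

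\begin{lemma}\label{arc}
Let $0<R\le1$ be non-negligible, and let the derivatives of $f$ be moderate on $R\Sigma$, where $\Sigma\subset\m$. Let $I$ be a compact interval with $|I|\in\m$ and $\ph(I)\subset R\Sigma$. Then $\ph(I)/R$ is the image of an arc for the family $F_y(t)=(T_{Ry}f)(Rt)$.
\end{lemma}

\begin{proof}
A point is the image of a constant arc, so let $I$ be nondegenerate. Choose constants $c>0$ and $N\in\N$ with $|I|\le\rho^c$, $\|\ph\|_{0,I}\le R\rho^c$ and $\rho^{cN/2}\le R$. By (I1), $|I|^j|\ph^{(j)}|\le CR\rho^c$ on $I$ for $j\le N$. Put $\sigma=|I|\rho^{-c/(2N)}$. Then $\sigma^j\ph^{(j)}/R$ takes values in $\Oo$ on $I$ for $j\le N$. The same holds for $j>N$, since then $\sigma^j\le R$. For $x\in I$, Taylor's formula and the chain rule show that
$$\big(R^{-1}(T_x\ph)(\sigma t),\ (T_xg)(\sigma t),\ (I-x)/\sigma\big)$$
is the required arc.
\end{proof}

\begin{lemma}\label{nofactor}
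Assume \eqref{FW}. Let $\Sigma=\m$, or let $\Sigma=\m_+\cup\{0\}$ and $0=\min Y$. Let $Q$ be monic and distinguished, with $Q(0)=0$ and $Q'>0$ on $\Sigma$. Suppose that, whenever $\ph(x)\in\Sigma\setminus\{0\}$, we have $T_x\ph=Q(\Psi)$ for some $\Psi\in\B$ with $\Psi(0)\in\Sigma$. Then $\deg Q=1$. If $\Sigma=\m$, then \eqref{FW} is needed only for monic polynomials of the same degree as $Q$.
\end{lemma}

\begin{proof}
The polynomial $Q'$ has no zeros in $K\setminus\m$. So the real representative satisfies $Q'\ge\rho^C$ on $\R$ in the first case, and on $[0,\infty)$ in the second. In the second case we modify it on $(-\infty,0)$ to get a diffeomorphism.

The derivatives of $\psi=Q^{-1}\circ\ph$ are moderate on $X(0,\frac12)$. If $\ph(x)\in\Sigma\setminus\{0\}$, then $T_x\psi=\Psi\in\B$, by uniqueness of the formal solution. Now let $x\in L$ and let $\ph(x)$ be negligible. If $T_x\ph=0$, then $T_x\psi=0$. Otherwise $\ph(x+\rho^N)$ is not negligible for large constants $N$, and letting $N\to\infty$ gives $T_x\psi\in\B$ again.

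Thus $\|\psi\|_{p,L\cap X(0,\rho^\eps)}\in\Oo$ for every constant $\eps>0$, and \eqref{FW} gives $v(Q'(0))\le p\eps$. So $Q'(0)\notin\m$, which means that $\deg Q=1$.
\end{proof}

Fix a constant $m\in\N$. A compact interval $I$ is an \emph{$a$-branch} if $|\ph^{(d)}|\ge a$ on $I$ for some $1\le d\le m$. Its image is then called \emph{$a$-covered}. Compact subintervals of an $a$-covered interval are $a$-covered, and (I2) gives
\begin{equation}\label{length}
|I|\le C(|\ph(I)|/a)^{1/d}.
\end{equation}
We shall use the following observation.
\begin{itemize}
\item[(C)] If each point of a compact interval $J$ lies in an $a$-covered interval longer than $J$, then $J$ is a union of two $a$-covered intervals.
\end{itemize}
Indeed, each point of $J$ is joined to an endpoint by an $a$-covered interval. By compactness, there is a longest such subinterval of $J$ at each endpoint where there is one at all.

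The repeated division by $\ph'$ in the next proof is an approximate form of the argument in \cite[Proposition 4.4]{gj}.

\begin{proposition}\label{nonflat}
Let $J=[y-\ell,y+\ell]\subset[y_0-\frac12,y_0+\frac12]$ be a union of two $a$-covered intervals, with $1/a$ and $1/\ell$ tame. Suppose that some $f^{(n)}(y)$ is not tame. Then there are $y_1\in J$, a scale, and a monic distinguished polynomial $Q$ of odd degree $3\le q\le m$, with $Q(0)=0$ and $Q'>0$ on $K$, such that
\begin{equation}\label{factor}
T_x\ph-y_1\in Q(\B)\quad\text{whenever }\ph(x)-y_1\in\m.
\end{equation}
In particular, if \eqref{FW} holds, all the $f^{(n)}(y)$ are tame.
\end{proposition}

\begin{proof}
Multiplying by a cut-off function with tame derivatives, we may assume that $f$ is supported in $[y-\ell/2,y+\ell/2]$. Put $\Lambda_n=W+\|f\|_{n,\R}$.

\emph{Claim.} There is $n_0$ such that every $\Lambda_n$ is bounded by a constant power of $\Lambda_{n_0}$.

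Call a number \emph{small} if its modulus is at most $\Lambda_n^{-n}$ for every $n$. Let $I$ be one of the two branches, with $|\ph^{(d)}|\ge a$ on $I$; a branch that is a single point can be discarded. By \eqref{length}, $|I|$ is tame. Put $\omega_0=\ph'$, let $t_{i+1}$ minimize $|\omega_i|$ on $I$, and put
$$\omega_{i+1}(t)=\frac{\omega_i(t)-\omega_i(t_{i+1})}{t-t_{i+1}}.$$
By (I4), the $\omega_i$ have tame derivatives. They are divided differences of $\ph'$, so $|\omega_{d-1}|\ge a/(d-1)!$. Let $i\le d-1$ be the first index for which $\min_I|\omega_i|$ is not small, say $\min_I|\omega_i|\ge\Lambda_{n_0}^{-n_0}$. Then $\ph'=\omega_i\prod_{l\le i}(t-t_l)+E$, where all the derivatives of $E$ are small on $I$. The functions $g_n=f^{(n)}\circ\ph$ satisfy
$$g_{n+1}\,\omega_i\prod_{l\le i}(t-t_l)=g_n'-Eg_{n+1},$$
and each derivative of $Eg_{n+1}$ is bounded by $1$ on $I$. By (I4),
$$\|g_{n+1}\|_{j,I}\le\Lambda_{n_0}^{c_j}\big(1+\|g_n\|_{j+d,I}\big).$$
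The claim follows by induction on $n$, starting from \eqref{tame} and using the larger $n_0$ of the two branches.

By the claim and the hypothesis, $\rho=1/\Lambda_{n_0}$ is a scale. On this scale all the derivatives of $f$ are moderate, and $T_{y_1}f\notin\B$ for some $y_1$ in the support of $f$. Translate $y_1$ to $0$. By \eqref{length} and Lemma \ref{arc}, the set $\Sigma=\m$ is chained for $(T_yf)$. A point $x$ of a branch with $\ph(x)=0$ has $w(T_x\ph)\le m$. So Proposition \ref{universal} gives $(Q,H,\m)$, and \eqref{factor} holds. We have $Q'>0$ on $\m$, hence on $K$, so the degree is odd. It is not $1$, since otherwise $T_0f=H\in\B$. The last assertion follows from Lemma \ref{nofactor}.
\end{proof}

\section{Estimates near an exceptional value}

In this section we assume both \eqref{tame} and \eqref{FW}. We first show that the branches can degenerate near at most one value.

\begin{lemma}\label{exceptional}
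There are constants $m\in\N$ and $0<\theta<1$, a negative constant power $\ell$ of $W$, and a point $b\in J_0=Y\cap[y_0-\ell,y_0+\ell]$ with the following property. For $0<r\le2\ell$, every compact interval $J\subset J_0$ with $|J|<r^\theta$ and $\operatorname{dist}(J,b)>r$ is a union of two $r^\theta$-covered intervals. If $J_0$ contains an endpoint of $Y$, then $b$ is that endpoint.
\end{lemma}

\begin{proof}
Put $m=8p^2$ and $\theta=1-1/(4p)$. We take $\ell$ so small that the tame factors below are absorbed. Let $J\subset J_0$ have midpoint $y$ and length $r$. Choose a smooth nondecreasing $\chi$ with $\chi(0)=0$, $\chi'(0)=1$ and $\chi'\in\mathcal D(-\frac12,\frac12)$. Apply \eqref{FW}, with radius $1$, to the inverse of $z\mapsto z-y+\chi((z-y)/r)$. We obtain
$$r^{-1}\le W^c(1+\nu/r)^p,\qquad\text{where }\nu=\|\ph'\|_{p-1,L\cap\ph^{-1}(J)}.$$
So $\nu\ge r^{1-1/(2p)}$. At a point where $\nu$ is attained, apply (I3) with $i=1$, $N=m$ and $\sigma=r^{1/m}$. Here $A\ge r^{1-3/(8p)}$, and by (I2) the resulting branch has an image of length at least $A/C$. Thus $J$ meets an $r^\theta$-covered interval of length at least $r^\theta$.

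Let $B_r$ be the set of points of $J_0$ which lie in no such interval. These sets increase with $r$. Suppose that two points of $B_r$ are at distance $r'>r$. Then they belong to $B_{r'}$. But the interval between them meets an $(r')^\theta$-covered interval of length at least $(r')^\theta>r'$, which must contain one of them. Hence $\operatorname{diam}B_r\le r$, and by compactness there is $b\in J_0$ with $B_r\subset[b-r,b+r]$ for all $r$. If $J_0$ contains an endpoint of $Y$, the same argument on the intervals ending there shows that it can serve as $b$. Now apply (C).
\end{proof}

Let $y\in J_0\setminus\{b\}$ with $|y-y_0|\le\ell/2$. We apply Proposition \ref{nonflat} to the interval of radius $|y-b|/4$ around $y$, with $W/|y-b|$ in place of $W$. It shows that
\begin{equation}\label{moderate}
\text{each }|f^{(n)}(y)|\text{ is bounded by a constant power of }W/|y-b|.
\end{equation}
If $1/|y_0-b|$ is tame, our aim is achieved. From now on we assume that it is not, and we translate $b$ to $0$. We describe the right side of $0$. The left side is treated by reflection, and a side that is not contained in $Y$ is ignored.

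\begin{lemma}\label{model}
There is a constant $m'$ such that, on every scale, $\m_+$ is chained for the family $(T_yf)$ and some arc has $w(\Phi)\le m'$.
\end{lemma}

\begin{proof}
The family is defined, by \eqref{moderate}. Fix $\theta<\theta'<1$. An interval with endpoints in $\m_+$ splits into a constant number of pieces, each contained in some $[2r,r^{\theta'}]$ with $r\in\m_+$. By Lemma \ref{exceptional} and \eqref{length}, each piece is the union of the images of two branches with lengths in $\m$. By Lemma \ref{arc}, $\m_+$ is chained for the family $(T_{Ry}f)(Rt)$, for every non-negligible $0<R\le1$.

Fix an integer $m'>m/(1-\theta)$, and let $0<\eps<1$ be a constant. By Lemma \ref{exceptional}, there are $x$ and $1\le d\le m$ with $\ph(x)=\rho^\eps$ and $v(\ph^{(d)}(x))\le\theta\eps$. Put
$$\sigma=\rho^{\eps/m'},\qquad R=\max_{1\le j\le m'}|\ph^{(j)}(x)|\sigma^j.$$
Then $0<v(R)<\eps$. Hence $\Phi=R^{-1}(T_x\ph)(\sigma t)$ belongs to $\B$, with $\Phi(0)\in\m_+$ and $w(\Phi)\le m'$. Together with $(T_xg)(\sigma t)$ and $\{0\}$, it forms an arc for the rescaled family. Proposition \ref{universal} gives $(Q,H,\m_+)$ for that family, with $q=\deg Q\le m'$. Take $s\in\m_+$ with $RQ(s)=\rho$, and put
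$$U(t)=R\,Q(s+R^{-1/q}t).$$
This is a monic distinguished polynomial with $U(0)=\rho$. The $j$-th coefficient of $T_0(f\circ U)=H(s+R^{-1/q}t)$ has valuation at least $-j\eps$.

Consequently, for every constant $N$ there is a monic real polynomial $U_N$, of degree between $1$ and $m'$ and with coefficients bounded by $1$, such that
$$U_N(0)=\rho,\qquad|(f\circ U_N)^{(j)}(0)|\le\rho^{-1/N}\quad(j\le N).$$
Let $N_k$ be the largest $N\le k$ for which these properties hold at the index $k$. Then $N_k\to\infty$ along the ultrafilter. For $U=U_{N_k}$, the triple $(U,T_0(f\circ U),\{0\})$ is an arc for $(T_yf)$ with $w(U)\le m'$.
\end{proof}

A pair $(Q,H)$ provided by Proposition \ref{universal} for $(T_yf)_{y\in\m_+}$ will be called a \emph{model}. We write $q\le m'$ for the degree of $Q$ and $e$ for its order of vanishing at $0$. A scale is \emph{mixed} on this side if it has a model with $e<q$. A scale $\rho'$ is \emph{finer} than $\rho$ if it is $\rho$-negligible.

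The real representative of $Q$ satisfies $Q'(s)\ge\rho^Cs^{e-1}$ for $s\ge0$. So $z=Q^{1/e}$ is a diffeomorphism of $[0,\infty)$, and both $z$ and its inverse have moderate derivatives on bounded sets. Let $Q^{-1}$ denote the inverse of $Q$ on $[0,\infty)$. By Proposition \ref{universal}(ii),
\begin{equation}\label{lift}
T_x(Q^{-1}\circ\ph)\in\B\quad\text{whenever }\ph(x)\in\m_+.
\end{equation}
The lower coefficients of $Q$ lie in $\m$. Substituting $s=y^{1/q}\tau$ in $Q(s)=y$ and using the implicit function theorem at $\tau=1$, we find for every $n$ constants $c,\eps>0$ with
\begin{equation}\label{outer}
\|Q^{-1}(y)-y^{1/q}\|_{n,[\rho^\eps,1]}\le\rho^c.
\end{equation}

The series $H\circ z^{-1}$ has positive radius of convergence in $K$. So for $y\in\m_+$ of large valuation there is an expansion
$$f(y)=\sum_{\beta\in\N_0/e}a_\beta y^\beta,\qquad v(a_\beta)\ge-C\beta,$$
which can be differentiated term by term. We put $a_\beta=0$ for the other $\beta$. \emph{The least common denominator $e_0$ of the exponents with $a_\beta\ne0$ equals $e$.} Indeed, by \eqref{primitive}, $t$ is a Laurent series in $z^{e/e_0}$.

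To follow these coefficients from one scale to another, we use real functions that do not depend on the scale. Let $\mathcal E=\N_0/m'!$. For $\beta\in\mathcal E$ and $y>0$ put
$$c_\beta(y)=y^{-\beta}\prod_{\substack{\alpha\in\mathcal E\setminus\{\beta\}\\ \alpha\le\beta+1}}\frac{y\frac{d}{dy}-\alpha}{\beta-\alpha}\;f(y).$$
The differential operator fixes $y^\beta$ and kills the other $y^\alpha$ with $\alpha\in\mathcal E$ and $\alpha\le\beta+1$. This gives the following facts.
\begin{itemize}
\item[(P1)] If $y\in\m_+$ has large valuation, then $c_\beta'(y)\in\Oo$ and $c_\beta(y)-a_\beta\in y\Oo$. If $e=q$, this holds for all $y\in\m_+$, since then $f(y)=H(y^{1/q})$.
\item[(P2)] If $q\beta$ is not an integer, then $c_\beta(\rho^\eps)\in\m$ for small constants $\eps>0$. Indeed, by \eqref{outer}, replacing $f=H\circ Q^{-1}$ by $H(y^{1/q})$ changes $c_\beta(\rho^\eps)$ by an element of valuation at least $c-C\eps$.
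\item[(P3)] For each fixed $k$, the limit $c_\beta(0+)$ exists. It equals $f^{(\beta)}(0)/\beta!$ if $\beta$ is an integer, and $0$ otherwise.
\end{itemize}

\begin{lemma}\label{terminal}
If no scale finer than $\rho$ is mixed, on either side, then every model on the scale $\rho$ has $q=1$.
\end{lemma}

\begin{proof}
Fix a model $(Q,H)$ and $\beta\in\mathcal E$. For large $N$ we have $|c_\beta'(y)|\le y^{-1/2}$ on $(0,\rho^N]$. This follows from (P1) on the scale $\rho$ if $y$ is not negligible, and from (P1) on the scale $y$ if it is. Integrating and letting $N\to\infty$, we get $a_\beta=c_\beta(0+)$ in $K$. By (P3), $e=1$ and $H=(T_0f)(Q)$. The same holds on the other side.

We can therefore add $F_0=T_0f$ to the family. The models of the two sides become arcs whose images meet at $0$ and cover $\Sigma=\m$. If there is only one side, we take $\Sigma=\m_+\cup\{0\}$ instead. By Proposition \ref{universal} and Lemma \ref{nofactor}, there is an arc $(t,H_0,\Sigma)$. Its restriction to $\m_+$ factors through the model, so $t=Q(\Psi)$ with $\Psi\in\B$. Hence $q=1$.
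\end{proof}

\begin{lemma}\label{next}
Let $(Q,H)$ be a model on the scale $\rho$, and let $\eta>0$ be a constant. Suppose that some finer scale is mixed on the same side. Then there is a finer scale $\rho'$ with a model whose degree $q'$ and order $e'$ satisfy $e'<q'$ and $e\mid q'$, and such that
\begin{equation}\label{root}
\|\ph^{1/e}\|_{p+1,\ph^{-1}(y)}\le y^{-\eta}
\end{equation}
for every $\rho$-negligible $y\ge\rho'$.
\end{lemma}

\begin{proof}
Choose a finite set $\mathcal E_0$ of exponents with $a_\beta\ne0$ whose least common denominator is $e$. It may be empty if $e=1$. Call $y>0$ \emph{regular} if \eqref{root} holds and $|c_\beta'(y)|\le y^{-1/2}$ for all $\beta\in\mathcal E_0$. We have $\ph^{1/e}=z\circ Q^{-1}\circ\ph$. So by \eqref{lift} and (P1) there is $N$ such that every non-negligible $y\le\rho^N$ is regular.

Let $\rho''$ be a finer mixed scale. If all the points of $[\rho'',\rho^N]$ are regular, put $\rho'=\rho''$. Otherwise choose an irregular point $y^*$ of this interval which exceeds half the supremum of its irregular points, and put $\rho'=2y^*$. In both cases $\rho'$ is finer than $\rho$, and all the points of $[\rho',\rho^N]$ are regular.

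Let $\beta\in\mathcal E_0$. By integration and (P1), for every $\rho$-negligible $y\ge\rho'$ the number $c_\beta(y)$ represents $a_\beta\ne0$. Hence $|c_\beta((\rho')^\eps)|\ge\rho^C$ for every constant $0<\eps<1$. By (P2) on the scale $\rho'$, the number $q'\beta$ is an integer for every model on that scale. Thus $e\mid q'$.

It remains to see that $\rho'$ is mixed in the second case. If a model had $e'=q'$, then $y^*$ would be regular, by (P1), \eqref{lift} and the identity $\ph^{1/e}=(\ph^{1/q'})^{q'/e}$.
\end{proof}

\begin{theo}\label{local}
Under \eqref{tame} and \eqref{FW}, all the $f^{(n)}(y_0)$ are tame.
\end{theo}

\begin{proof}
Suppose first that no scale is mixed. By Lemma \ref{terminal}, all models have $q=1$. So $|f^{(n+1)}(y)|\le|y|^{-1/2}$ whenever $y\in Y$ and $|y|$ is a scale. Together with \eqref{moderate}, this shows that the maximum of $|y|^{1/2}|f^{(n+1)}(y)|$ on $Y\cap[-\ell/4,\ell/4]$ is tame. We conclude by integrating from $\pm\ell/4$ to $y_0$.

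Now suppose that there is a mixed scale. We shall construct a diffeomorphism that violates \eqref{FW}. By Lemma \ref{terminal}, every mixed scale has a finer mixed scale, possibly on the other side. Hence on one side, say the right, there are mixed scales and none of them is finest. Put
$$N=pm',\qquad\lambda=\frac1{2N},\qquad\eta=\frac{\lambda}{p+2},$$
and choose a constant $n$ with $(1+1/m')^n>(p+2)m'$. Lemma \ref{next} gives successively finer scales $\rho_1,\dots,\rho_n$ with models $(Q_i,H_i)$ such that $e_i<q_i$ and $e_i\mid q_{i+1}$. Moreover, \eqref{root} holds with $e=e_i$ for the $\rho_i$-negligible $y\ge\rho_{i+1}$.

\emph{Step 1: an increasing function.} On $[0,\infty)$ define
$$h_1=Q_1^{-1},\qquad h_{i+1}(y)=h_i\big(Q_{i+1}^{-1}(y)^{q_{i+1}}\big).$$
Since $e_i\mid q_{i+1}$, induction shows that $h_i(y)=\Theta_i(y^{1/e_i})$, where $\Theta_i$ is smooth on $[0,\infty)$ and has $\rho_i$-moderate derivatives on bounded sets. It vanishes at $0$ to order $e_i\gamma_i$, where $\gamma_i=q_1^{-1}\prod_{j\le i}q_j/e_j$. In particular $\gamma_n>p+2$. By (I2), $Q_i^{-1}(y)\le Cy^{1/q_i}$, so $h_n(y)\le Cy^{1/m'}$ on $[0,1]$.

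By \eqref{outer} and the bounds $|h_i^{(j)}(y)|\le\rho_i^{-C}y^{-j}$, there are constants $c,\tau>0$ with
\begin{equation}\label{close}
\|h_{i+1}-h_i\|_{p+1,[\rho_{i+1}^\tau,1]}\le\rho_{i+1}^c.
\end{equation}
As $q_1\ge2$, the polynomial $Q_1'$ maps $\m$ into $\m$ on the scale $\rho_1$. So there is a constant $c_0>0$ with $h_1'(\rho_1)\ge2\rho_1^{-c_0}$. By \eqref{close}, $h_n'(\rho_1)\ge\rho_1^{-c_0}$. Fix a constant $0<\eps<\min(1,c_0/(4p))$.

\emph{Step 2: a weighted bound.} We claim that
\begin{equation}\label{weighted}
\|h_i\circ\ph\|_{p+1,\ph^{-1}(y)}\le i\,y^{-\lambda}
\end{equation}
for every $0<y\le\rho_1^\eps$ that is not $\rho_i$-negligible. For $i=1$ this follows from \eqref{lift}. Assume it for $i$. It extends to the $\rho_i$-negligible $y\ge\rho_{i+1}$, because there \eqref{root} and the chain rule give the bound $\rho_i^{-C}y^{-(p+1)\eta}\le y^{-\lambda}$. By \eqref{close}, the claim for $i+1$ follows when $y\ge\rho_{i+1}^\tau$. For the remaining $y$ it follows from \eqref{lift} on the scale $\rho_{i+1}$, since
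$$h_{i+1}\circ\ph=\Theta_i\big((Q_{i+1}^{-1}\circ\ph)^{q_{i+1}/e_i}\big)$$
and $\rho_i$-moderate numbers lie in $\Oo$ on that scale.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $h(y)=\chi(y/r_0)h_n(y)$, extended by $0$ to $y<0$. Since $\gamma_n>p+2$, we can take for $r_0$ a constant power of $\rho_n$ so high that $\|h\|_{p+1,[r_0,2r_0]}\le\rho_n$. The function $h$ is smooth and nondecreasing, and $u=h\circ\ph$ satisfies
\begin{equation}\label{ubounds}
|u|\le C|\ph|^{1/m'},\qquad|u^{(p+1)}|\le C|\ph|^{-\lambda}\qquad\text{on }X(0,\rho_1^\eps).
\end{equation}

\emph{Step 3: removing the weight.} Let $x\in L\cap X(0,\rho_1^\eps/2)$. If $\ph(x)\le0$, then $u$ vanishes near $x$. Otherwise let $\sigma$ be the largest number in $(0,\rho_1^{2\eps}]$ for which
$$A:=\max_{0\le j\le N}|\ph^{(j)}(x)|\sigma^j\ge\sigma^N.$$
The interval $I=[x-\sigma/4,x+\sigma/4]$ lies in $X(0,\rho_1^\eps)$. By (I3), $|\ph^{(d)}|\ge A\sigma^{-d}/2$ on $I$ for some $0\le d\le N$. It follows that
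$$\int_I|\ph|^{-\lambda}\le C\sigma A^{-\lambda}\le C.$$
This is clear if $d=0$, and otherwise it follows from (I2) because $d\lambda\le\frac12$. By (I1) and \eqref{ubounds},
$$\|u\|_{p,I}\le C\big(\sigma^{-p}\|u\|_{0,I}+1\big).$$
If $\sigma=\rho_1^{2\eps}$, the right side is at most $C\rho_1^{-2p\eps}$. Otherwise $A=\sigma^N$. Then $|\ph|\le C\sigma^N$ and $|u|\le C\sigma^p$ on $I$, so the right side is at most $C$.

Finally, apply \eqref{FW} to the inverse of $y\mapsto h(y)-h(\rho_1)+y-\rho_1$, with radius $\rho_1^\eps/4$. We obtain
$$\rho_1^{-c_0}\le CW^p\rho_1^{-3p\eps},$$
which contradicts the choice of $\eps$.
\end{proof}

\section{Closed range composition operators}

We can now prove the characterizations, and then turn to the cases in which they take a simpler form.

\begin{theo}\label{main}
Let $\ph$ be a symbol. The operator $C_\ph:\Sc(\R)\to\Sc(\R)$ has closed range if and only if {\rm(F)} and {\rm(D)} hold. In particular:
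\begin{itemize}
\item[(a)] If $\ph$ has polynomial growth, or more generally satisfies {\rm(G)}, then the closed range property, {\rm(E$_1$)} and {\rm(F)} are equivalent.
\item[(b)] If $\ph$ has property $(\ast)$, the range is closed if and only if {\rm(F)} and {\rm(G)} hold.
\item[(c)] If $\ph$ is injective, the range is closed if and only if {\rm(F)} and \eqref{inj} hold.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{reduction} and Proposition \ref{decay}, it suffices to prove that (F) implies (E$_n$). If (E$_n$) fails, then for every $k$ there are $f\in C^\infty(\R)$ and $y_0\in Y$ with
\begin{equation}\label{counter}
\|f\circ\ph\|_{k,X(y_0,1)}\le1,\qquad|f^{(n)}(y_0)|\ge W^k,\qquad W:=k\br{y_0}.
\end{equation}
With $L=\R$, conditions \eqref{tame} and \eqref{FW} follow from \eqref{symbol} and (F). This contradicts Theorem \ref{local}.
\end{proof}

\begin{theo}\label{smooth}
Let $\ph\in C^\infty(\R)$ be nonconstant. The operator $C_\ph:C^\infty(\R)\to C^\infty(\R)$ has closed range if and only if for every $N$ there are $p$ and a compact interval $L$ such that
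$$Q'(0)\,\|Q^{-1}\circ\ph\|_{p,L\cap X(y,r)}\ge(r/2)^p$$
for $0<r\le1$ and all increasing diffeomorphisms $Q$ with $y=Q(0)\in Y\cap[-N,N]$.
\end{theo}

\begin{proof}
As in Lemma \ref{reduction}, the range is closed if and only if each seminorm $\|f\|_{n,Y\cap[-N,N]}$ is dominated by a continuous seminorm of $f\circ\ph$, and the case $n=1$ implies the condition.

Conversely, the condition forces $L\cap X(y,r)\ne\emptyset$ for all $r$. So $Y\cap[-N,N]\subset\ph(L)$, and $Y$ is closed. Take the interval $L$ that corresponds to $N+1$. If one of the estimates failed, there would be $n$ and, for every $k$, some $f$ and $y_0\in Y\cap[-N,N]$ with $\|f\circ\ph\|_{k,L'}\le1$ and $|f^{(n)}(y_0)|\ge(k+1)^k$. This contradicts Theorem \ref{local} with $W=k+1$.
\end{proof}

We say that a symbol has \emph{type at most $m$} if there is $c$ such that every $y\in Y$ has a preimage $x$ with
$$\max_{1\le j\le m}|\ph^{(j)}(x)|\ge\br{y}^{-c}.$$
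We add the words \emph{at infinity} if this is required only for large $|y|$.

\begin{theo}\label{finite}
Let $\ph$ be a symbol of type at most $m$ at infinity which satisfies {\rm(D)}. Then $C_\ph$ has closed range in $\Sc(\R)$ if and only if it has closed range in $C^\infty(\R)$ and {\rm(F)} holds for the diffeomorphisms $Q$ that are monic polynomials of odd degree between $3$ and $m$.
\end{theo}

\begin{proof}
The necessity follows from Theorems \ref{main} and \ref{smooth}. For the converse, suppose that some (E$_n$) fails, and take \eqref{counter}. The closed range property in $C^\infty(\R)$ gives (E$_n$) on bounded sets, so $|y_0|\to\infty$. By \eqref{symbol}, (I2) and the hypothesis on the type, every point of $[y_0-\frac12,y_0+\frac12]$ lies in an $a$-covered interval of length at least $a$, where $a\le1$ and $1/a$ is tame. By (C), Proposition \ref{nonflat} applies to $[y_0-a/4,y_0+a/4]$. The resulting polynomial contradicts Lemma \ref{nofactor}.
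\end{proof}

If $\ph$ is surjective and of type at most $m$, this argument needs no restriction on $y_0$. So for such a symbol, the failure of some (E$_n$) always produces a factorization \eqref{factor}. We use this in the next two proofs.

\begin{corollary}\label{eight}
Let $\ph$ be an injective symbol of type at most $8$. Then $C_\ph$ has closed range in $\Sc(\R)$ if and only if there is $p$ such that
\begin{equation}\label{loj}
\br{\ph(x)}+\frac1{|\ph'(x)|}\le\Big(\frac{\br{x}}{\delta(x)}\Big)^p\quad\text{whenever }\ph'(x)\ne0.
\end{equation}
\end{corollary}

\begin{proof}
The necessity follows by applying \eqref{open} to the functions \eqref{bump}. Conversely, \eqref{loj} gives (D). Suppose that some (E$_n$) fails. Take \eqref{factor} at the point $x$ with $\ph(x)=y_1$, and write $\Phi=T_x\ph-y_1=Q(\Psi)$. Then $w(\Phi)=q\,w(\Psi)\le8$.

The term of index $w(\Phi)$ dominates $\Phi(\pm\rho^\eps)$ for small $\eps$. Since $\ph$ is monotone, $w(\Phi)$ is odd. As $q\ge3$, we get $w(\Psi)=1$. So $\Phi'=Q'(\Psi)\Psi'$ has no zero in $\m$, and hence $\delta(x)\notin\m$. By \eqref{loj}, $\ph'(x)\notin\m$. This means that $w(\Phi)=1$, a contradiction.
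\end{proof}

\begin{example}
The increasing symbol $\ph(x)=\sinh x+\sin(\sinh x)$ has type at most $3$. It satisfies $\delta(x)\le C/\cosh x$ and $\ph'(x)\ge\delta(x)^2/C$. Hence $C_\ph$ has closed range, although $\ph$ grows exponentially. By \cite[Theorem 4.10]{gj}, this cannot happen for a surjective symbol whose critical points form a bounded set.
\end{example}

For a monic polynomial $P$ of degree $d$, write $P_\eps(t)=\eps^dP(t/\eps)$. Let $P$ be real, monic and increasing, of degree $d\ge3$, and put $\eps_n=2^{-n}$. Since $P_{\eps_n}\to t^d$, for large $n_0$ there is an increasing symbol $\ph_P$, with bounded derivatives of all positive orders, such that
$$\ph_P(x)=n+P_{\eps_n}(x-n)\qquad(|x-n|\le\tfrac14,\ n\in\N,\ n\ge n_0)$$
and $\ph_P'$ is bounded away from $0$ outside these intervals. The next proof uses the standard device of approximate roots of a polynomial.

\begin{proposition}\label{models}
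The range of $C_{\ph_P}$ in $\Sc(\R)$ fails to be closed if and only if $P=Q\circ R$ for real polynomials $Q,R$ with $\deg Q\ge3$ and $Q'>0$ on $\R$.
\end{proposition}

\begin{proof}
Suppose that $P=Q\circ R$ as stated. We may take both factors monic. With $e=\deg R$, we have $P_\eps=Q_{\eps^e}\circ R_\eps$. The diffeomorphisms $n+Q_{\eps_n^e}$ have derivative $\eps_n^{d-e}Q'(0)$ at $0$, while the polynomials $R_{\eps_n}$ have bounded coefficients. So (F) fails, with a fixed small radius.

Conversely, suppose that the range is not closed. The symbol $\ph=\ph_P$ has polynomial growth and type at most $d$, so we get \eqref{factor}. If $\ph(x)=y_1$, then $\ph'(x)\in\m$. Hence $|x-n|\le\frac14$ for some $n\ge n_0$, which depends on $k$. Put $\eps=\eps_n$.

Assume first that $\eps\notin\m$. Factoring $P'$ over $\R$, we find a critical point $x_1\in x+\m$ at which $(T_{x_1}\ph)'=Q'(\Psi)\Psi'$ is a power of $t$ times a unit of $\B$. Since $Q'(\Psi(0))\ne0$, the factor $Q'(\Psi)$ must be a unit. This is impossible, because $Q'(\Psi(0))\in\m$.

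So $\eps\in\m$. Then $x-n\in\m$, and \eqref{factor} at the point $n$ reads $P_\eps+c=Q(\Psi)$ with $c\in\m$. Reducing modulo $\m$ gives $d=qe$ and $\Psi\equiv t^e$ for some $e$, since $q$ is odd and $\Oo/\m$ is ordered. Translate $\Psi$ so that $Q$ has no term of degree $q-1$. Let $R$ be the real monic polynomial of degree $e$ with $\deg(P-R^q)<d-e$. Then $P_\eps+c-Q(R_\eps)$ has degree less than $d-e$. It equals $(\Psi-R_\eps)V$, where $V\in\B$ and $V\equiv qt^{d-e}$ modulo $\m$.

Let $0\ne\varpi\in\m$ divide the coefficients of $V$ of index less than $d-e$. Reducing modulo $\varpi$, dividing by $\varpi$ and repeating, we see that $\Psi-R_\eps$ is divisible by every power of $\varpi$. Therefore $P_\eps+c=Q(R_\eps)$.

If $\eps=0$ in $K$, then $Q=t^q+c$, which contradicts $Q'>0$. Otherwise $P=\widetilde Q\circ R$, with $\widetilde Q(t)=\eps^{-d}(Q(\eps^et)-c)$. The coefficients of $\widetilde Q$ are the unique solution of a linear system over $\R$, so they are real. Moreover $\widetilde Q'>0$ on $\R$.
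\end{proof}

\begin{example}
Let $P_1=(t^3+t)^3$ and $P_2=t^9+t^3$, and put $\ph_i=\ph_{P_i}$. Up to affine changes, the only left composition factors of $P_1$ of degree greater than $1$ are $t^3$ and $P_1$. Both have a real critical point, so $C_{\ph_1}$ has closed range. The polynomial $P_2$ has the left factor $t^3+t$, so the range of $C_{\ph_2}$ is not closed. However,
$$P_1'=3t^2(t^2+1)^2(3t^2+1),\qquad P_2'=3t^2(3t^6+1),$$
and hence $C^{-1}\ph_1'\le\ph_2'\le C\ph_1'$.

The symbol $\ph_2$ has type at most $9$ and satisfies \eqref{loj}. Thus the number $8$ in Corollary \ref{eight} is sharp. The criterion of \cite{bfj} for $M_{\ph'}$ to have closed range involves only the zeros of $\ph'$, their multiplicities, and a lower bound for $|\ph'|$. It therefore cannot distinguish $\ph_1$ from $\ph_2$. It fails for $\ph_2$ by \cite[Proposition 4.4]{gj}. So $C_{\ph_1}$ has closed range while $M_{\ph_1'}$ does not.
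\end{example}

Our last example shows that the exceptional values of Section 5 do occur.

\begin{example}
Let $\ph(x)=x^2\exp(-1/x^2)$ for $x<0$, let $\ph(x)=x^2$ for $x\ge1$, and let
$$\ph(x)=8^{-n}+2^{-n}(x-1/n)^2\qquad\text{for }|x-1/n|\le n^{-3}\text{ and large }n.$$
We join these pieces by a partition of unity whose derivatives grow polynomially in $n$. The result is a symbol which is positive except at $0$, where it is flat. By (I4), $|f''(y)|\le4^n\|f\circ\ph\|_{4,[0,1]}$ on $[8^{-n},8^{1-n}]$ for large $n$. Thus $|f''(y)|\le Cy^{-2/3}\|f\circ\ph\|_{4,[0,1]}$ for small $y>0$. Away from $0$, the derivative $f'$ is controlled through the negative half-line. Integration gives (E$_1$). By Theorem \ref{main}, $C_\ph$ has closed range, although the fibre over $0$ consists of one flat point.
\end{example}

\end{document}
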